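\documentclass{llncs}

\usepackage{latexsym}
\newcommand\eps\varepsilon

\title{RAM-Efficient External Memory Sorting:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Arge and Thorup showed that one can sort with the usual number of I/Os
while spending, per element, only constant time in each pass over the
data plus the cost of one internal sort. The difficulty of their
theorem lies in a linear-time splitting lemma, which they quote from
Han and Thorup. We give a short proof of the whole theorem, splitting
included. It rests on two observations: a longest common prefix can be
found by a shallow decision tree, and many keys can be sent down such
a tree together by writing them as the rows of a matrix and reading
off its columns. The only algorithms we quote are fusion trees and
linear-time median finding.
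\end{abstract}

\section{Introduction}

An algorithm for data stored on disk has two costs: the blocks it
moves and the instructions it executes. For sorting, the first is kept
low by distributing the elements into many buckets in each pass. To
keep the second low as well, the bucket of an element must be found in
constant amortized time, however many buckets there are. This is the
\emph{splitting} problem. In this paper we solve it by elementary
means, and so obtain a complete proof of the sorting theorem of Arge
and Thorup~\cite{AT} in a few pages.

\paragraph{Previous results.}
We use the model of~\cite{AV,AT}. The input is $N$ integers of one
$w$-bit word each, internal memory holds $M$ words, and an I/O moves a
block of $B$ words, where $N\geq 2M$ and $M\geq 2B$. Internal memory
is a word RAM with addition, subtraction, multiplication, shifts and
Boolean operations. As usual, a word can hold an address, so
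$w\geq\log N$, and we have $O(1)$ registers and $O(1)$ constants that
depend only on $w$. Running time includes the time to transfer
words. Logarithms are binary. We write
$sort_E(N)=\log_{M/B}\frac{N}{B}$, and let $sort_I$ be any
nondecreasing function such that $n$ words can be sorted on the RAM in
$O(n\cdot sort_I(n))$ time and linear space. Han~\cite{Han02} showed
that $sort_I(n)=O(\log\log n)$ is possible deterministically.

Aggarwal and Vitter~\cite{AV} sort in $O(\frac{N}{B}sort_E(N))$
I/Os. The main theorem of Arge and Thorup~\cite[Theorem~1]{AT} attains
this number of I/Os together with time
$$O(N\cdot(sort_I(M)+sort_E(N))).$$
Their \emph{split-sort} algorithm is a distribution sort that chooses
its splitters on-line, as Frigo et al.~\cite{FLPR} had done. It calls
a lemma of Han and Thorup~\cite{HT}, by which $n$ words can be split
over $n^{1-\eta}$ splitters in linear time for any constant
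$\eta>0$. The reduction to the lemma is short. The lemma itself is the
technical core of~\cite{HT}, and recent work still uses it as a black
box~\cite{Dom}.

\paragraph{Our results.}
We prove the theorem of Arge and Thorup for all word lengths and all
$M$ and $B$, deterministically, and without using any result
of~\cite{AT,Han02,HT}. Define the \emph{rank} of $x$ in a list as the
number of entries that are at most $x$. We quote two textbook facts.
\begin{description}
\item[Fusion trees~\cite{FW}.] A list of $p$ words can be preprocessed
  in $p^{O(1)}$ time so that the rank of any word is found in
  $O(1+\log p/\log w)$ time. The most significant set bit of a word
  can be found in $O(1)$ time.
\item[Medians~\cite{BFPRT,AV}.] The median of $n\geq B$ elements can
  be found in $O(n)$ time and $O(n/B)$ I/Os.
\end{description}
The simplification is in Section~\ref{sec:split}, which solves the
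splitting problem. All choices there are made in advance, by
exhaustive search on the splitters alone, and are recorded in decision
trees. The keys then pass through at most five such trees, by one
routine whose cost is a single product: $n/k$ words times $k$
levels. We need no packed sorting, no sorting or permutation networks,
and no recursion on the number of splitters. Section~\ref{sec:sort}
deduces the theorem. That step is the split-sort of Arge and Thorup
with minor changes, and we include it to make the proof complete.

The ingredients have a history. Signatures, and their use to shorten
keys, are due to Andersson et al.~\cite{AHNR}. Collecting words with
equal vectors of labels and transposing them is Han's packed
bucketing~\cite{Han01,Han02}. Both techniques also underlie~\cite{HT}.
Our tree is searched blindly, like a Patricia trie~\cite{FG}, and it
either advances in the string or discards candidates, like multikey
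quicksort~\cite{BS} and the structure of Beame and Fich~\cite{BF}. Its
closest relative is the randomized algorithm of Domingues~\cite{Dom},
which also runs rounds of multikey quicksort on short hash values
inside signature sort. That algorithm moves the hash values through
Bene\v{s} networks, sorts in linear expected time when
$w=\Omega(\log^2 n)$, and invokes the splitting lemma for shorter
words. Our contribution is to combine these ideas, through
Lemmas~\ref{lem:route} and~\ref{lem:match}, into a short deterministic
proof.

\section{Splitting}
\label{sec:split}

In this section we work in internal memory. We are given $n$ words,
the \emph{keys}, and a list of $p$ words, the \emph{splitters}, where
$1\leq p\leq n^\eps$ and $\eps\leq 1/2$ is a positive constant fixed
below. Repetitions are allowed. We will find the ranks of all keys
among the splitters in $O(n)$ time. We may assume that $n\geq 2^{16}$,
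and also that $w\leq n^\eps$, since otherwise a fusion tree gives each
rank in constant time. Put
$$\lambda=\lceil 2\eps\log n\rceil,\qquad
u=\left\lceil\min\{(w/\log n)^{1/4},\ \lambda^{1/2}\}\right\rceil .$$
Then
\begin{equation}\label{eq:par}
u^4\log n\leq 16w,\qquad u\leq 2\sqrt{\lambda},\qquad
pu^4\leq pw\leq 2^\lambda .
\end{equation}
Call a quantity \emph{small} if it is at most $2^{O(\lambda)}$, with a
constant that does not depend on $\eps$. Thus $p$ and $w$ are small,
and so is any fixed polynomial in small quantities. Our algorithm will
use $O(n)$ time and space plus a small amount. Choosing $\eps$ close
enough to $0$ makes this amount $O(n)$ too, so \emph{any small amount
of work is free}.

\paragraph{Word operations.}
Numbers of $O(w)$ bits can be handled in constant time, and we call
them words as well. Let a word be divided into fields of $K$ bits. For
$0\leq y<2^K$ and $2\leq P\leq 2^K$ we have
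$$y\bmod P\;=\;y-P\left\lfloor y\cdot\lceil 2^{2K}/P\rceil\,/\,2^{2K}
\right\rfloor,$$
because the number inside the floor exceeds $y/P$ by less than $1/P$
(compare~\cite{GM}). For larger $P$ the residue is $y$ itself. Also,
for $0\leq a\leq 2^K$, bit $K$ of $y+2^K-a$ tells whether $y\geq a$.
All intermediate values fit in $3K$ bits. Treating every third field
at a time, we can therefore reduce all fields modulo $P$, or compare
them all with $a$, in constant time. The masks and reciprocals are
prepared in $w^{O(1)}$ time each.

\paragraph{Hashing.}
We hash by reducing modulo a prime, as in~\cite{FKS}. Given $b$-bit
numbers $y_1,\dots,y_r$, say that an ordered pair $(i,j)$
\emph{collides} modulo $P$ if $y_i\neq y_j$ and $P$ divides
$y_i-y_j$. A nonzero difference has fewer than $b$ prime
factors. Hence, on average over the first $bD$ primes, fewer than
$r^2/D$ pairs collide. The $t$'th prime is at most $2t^2$, and trying
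the primes in turn gives the following.

\begin{lemma}
\label{lem:hash}
  Given $r$ numbers of $b$ bits and an integer $D\geq 1$, we can find
  in time polynomial in $r$, $b$ and $D$ a prime $P\leq 2(bD)^2$
  modulo which fewer than $r^2/D$ pairs collide. For $D=r^2$ no pair
  collides.
\end{lemma}

\paragraph{Routing.}
A \emph{test} reads the number $y$ in a fixed interval of a bit
string. It returns either $y\bmod P$ for a fixed $P$, or the outcome
$0$, $1$ or $2$ of a three-way comparison of $y$ with a fixed
number. Consider a decision tree of tests with depth at most $k$ and
outcomes in $\{0,\dots,f-1\}$, where $f\geq 2$ and $f^k$ is small. Its
number of nodes is then small. We want to send $n$ strings of $L$ bits
to their leaves in linear time, assuming that $k^2(L+\log n)=O(w)$.

Append to each string its index, and call the result a
\emph{record}. A word has room for a $k\times k$ matrix of records,
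with entry $(i,j)$ in field $ik+j$ for $0\leq i,j<k$. A \emph{bundle}
is a word holding $k$ records, either in row $0$ or in column $0$, and
zeros elsewhere. We pack the records into row bundles and give these
to the root. Nodes are processed from the top down. Those at even
depth will receive rows, and those at odd depth columns.

Consider a node that receives rows. In constant time we apply its test
to all records of a bundle, obtaining a word with $k$ outcomes, the
\emph{pattern} of the bundle. The at most $f^k$ possible patterns can
be listed in advance, so Lemma~\ref{lem:hash} maps them injectively
into a small array. In this array we collect the bundles by
pattern. Whenever $k$ bundles have the same pattern, we remove them,
and shift and add them to form the $k$ rows of a matrix. Now \emph{all
records in a column have the same outcome}. We extract each column
with a shift and a mask, and give it as a bundle to the child for that
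outcome. This moves $k$ bundles down one level in $O(k)$ time. A node
that receives columns does the same with rows and columns exchanged.

Each level handles at most $n/k$ bundles, so the $k$ levels take
$O(n)$ time in total, as does unpacking at the leaves. Fewer than $k$
records are left over from the initial packing, and fewer than $k^2$
for each node and pattern. This is a small number of records, and they
finish the walk one by one.

\begin{lemma}
\label{lem:route}
  Let a decision tree of tests have depth at most $k$ and outcomes
  below $f$, where $f\geq 2$ and $f^k$ is small. If
  $k^2(L+\log n)=O(w)$, then the leaves reached by $n$ strings of $L$
  bits can be found in $O(n)$ time.
\end{lemma}

\paragraph{Prefix matching.}
Now let the keys and splitters be strings $x=x_1\cdots x_u$ of $u$
characters of $b$ bits, most significant first, where $ub=O(w)$. Let
$A$ be the list of all characters of all splitters, and assume
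$|A|\leq 2^\lambda$. A \emph{best match} for $x$ is a splitter that
shares the largest number of leading characters with $x$. We will find
a best match for every key by one application of
Lemma~\ref{lem:route}.

First we shorten the strings. By Lemma~\ref{lem:hash} there is a small
prime $Q$ modulo which no two characters of $A$ collide. Put
$\sigma=\lceil\log Q\rceil=O(\lambda)$ and $\bar x_j=x_j\bmod Q$. The
\emph{signature} $\bar x_1\cdots\bar x_u$ of $x$ is computed in
constant time, in fields of $b$ bits. If $b>u\sigma$ we then reduce
the whole word modulo $2^b-2^\sigma$. This narrows the fields to
$\sigma$ bits, since $2^b\equiv 2^\sigma$ and the modulus is at least
$2^{u\sigma}$. In either case a signature occupies
$L\leq u^2\sigma=O(u^2\log n)$ bits.

Next we build a decision tree on signatures. The \emph{candidates} of
a node are the distinct splitters whose signatures reach it. A node
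with one candidate is a leaf labeled with that candidate. A node with
none is a leaf labeled with any candidate of its parent. The rest of
the tree is built in \emph{rounds} of two levels. Let
$d=2^{\lceil\lambda/u\rceil}$. Suppose a round starts at a node with
candidate set $C$, and let $j$ be the first position where the members
of $C$ do not all agree.
\begin{enumerate}
\item The node tests $\bar x_j\bmod P$, where $P$ is given by
  Lemma~\ref{lem:hash} for the numbers $\bar s_j$, $s\in C$, with
  $D=d^2$.
\item A child with candidate set $C'$, unless it is a leaf, compares
  $\bar x_j$ with a most frequent value $a$ among the $\bar s_j$,
  $s\in C'$.
\end{enumerate}

Every key $x$ reaches a leaf labeled with a best match. Indeed, the
root has a best match among its candidates. Suppose that an internal
node on the path of $x$ has one, say $s$, and tests position $j$. If
$s$ and $x$ agree in the first $j$ positions, then $s$ goes to the
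same child as $x$. If not, then every candidate of the node is a best
match, since they all share the first $j-1$ characters of $s$. In both
cases the child has a best match as a candidate or as its label.

To bound the depth, let $e$ be the number of $s\in C'$ with
$\bar s_j\neq a$. As $a$ is most frequent, each member of $C'$ differs
from at least $e$ others in the $j$'th signature character. All these
pairs collide modulo $P$, so
$$e^2\leq e\,|C'|<|C|^2/d^2 .$$
Thus a round has one of two effects. If the comparison gives
inequality, the number of candidates drops by a factor of at least
$d$. If it gives equality, the remaining candidates agree in position
$j$, by the choice of $Q$, and their common prefix has grown. Since
$d^u\geq 2^\lambda$, at most one candidate survives $u$ rounds of the
same kind. So the depth is at most $k=4u$.

All outcomes are below $f=2(\sigma d^2)^2$. By~(\ref{eq:par}),
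$$\log (f^k)=O(u\log\sigma+u+\lambda)=O(\lambda),\qquad
k^2(L+\log n)=O(u^4\log n)=O(w).$$
Hence the tree is built with a small amount of work, and
Lemma~\ref{lem:route} applies.

\begin{lemma}
\label{lem:match}
  Let keys and splitters consist of $u$ characters and $O(w)$ bits,
  and let the splitters have at most $2^\lambda$ characters in
  total. Then best matches for all $n$ keys can be found in $O(n)$
  time.
\end{lemma}

\paragraph{Ranking.}
A best match lets us replace a key by one of its characters. Let $s$
be a best match for $x$, and let $j$ be the first position where they
differ, with $j=u$ if $x=s$. We get $j$ in constant time from the most
significant bit of their exclusive or. By the choice of $s$, no
splitter $t\neq x$ begins with $x_1\cdots x_j$. So for every splitter
$t$,
$$t\leq x\quad\Longleftrightarrow\quad
t_1\cdots t_j\leq s_1\cdots s_{j-1}\,x_j .$$
Moreover $t_j$ belongs to $A$, so $t_j\leq x_j$ holds exactly when the
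rank of $t_j$ in $A$ is at most that of $x_j$. The rank of $x$ is
therefore determined by $s$, $j$ and the rank of $x_j$ in $A$, and we
tabulate it for this small number of triples. In $O(n)$ time we have
reduced our problem to ranking $n$ characters in $A$. The keys have
become $u$ times shorter and the list of splitters $u$ times longer.

Let $\ell=\lceil w/u^4\rceil$. Pad the original keys and splitters
with leading zeros to $u^4\ell\leq 2w$ bits, and apply this reduction
four times. By~(\ref{eq:par}) no list has more than $2^\lambda$
entries, as Lemma~\ref{lem:match} requires. We are left with keys of
$\ell$ bits, and the definition of $u$ gives two cases.

If $w\leq\lambda^2\log n$, then $u^4\geq w/\log n$ and
$\ell\leq\lceil\log n\rceil$. We tabulate the ranks of all
$2^\ell\leq 2n$ possible keys by prefix sums.

If $w>\lambda^2\log n$, then $u^4\geq\lambda^2$ and
$\lambda^2(\ell+\log n)=O(w)$. We apply Lemma~\ref{lem:route} to a
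balanced binary search tree on the splitters, with $k=\lambda+1$ and
$f=3$.

In both cases the time and space are $O(n)$, and we have proved the
following.

\begin{lemma}
\label{lem:split}
  There is a constant $0<\eps\leq 1/2$ such that the ranks of $n$
  words in a list of at most $n^\eps$ words can be computed
  deterministically in $O(n)$ time and space.
\end{lemma}

\noindent
\emph{Remark.} Lemma~\ref{lem:split} is all we need, but the version
with $n^{1-\eta}$ sorted splitters follows from it. Arrange the
splitters in a search tree of fan-out about $n^{\eps\eta}$ and
constant depth. Apply the lemma at each of its $O(n^{1-\eta})$ nodes,
padding the keys of a node to at least $n^\eta$.

\section{Sorting}
\label{sec:sort}

Let $m=\Theta(M)$ be such that both Lemma~\ref{lem:split} and the
internal sorting algorithm can be run on $m$ elements within internal
memory, and put $p=\lfloor(m/B)^{\eps/2}\rfloor$. If $p<9$, then
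$M/B=O(1)$. In that case we sort runs of $m$ elements internally and
merge them in pairs. This takes $O(\log\frac{N}{B})=O(sort_E(N))$
linear scans, which is within the desired bounds. From now on
$p\geq 9$, and so $\log p=\Theta(\log\frac{M}{B})$.

\paragraph{Distribution.}
Following~\cite{AT}, we distribute $n\geq m$ elements into buckets
while choosing the splitters on-line. Put $g=\lceil n/p\rceil$ and
$h=\lceil m/p\rceil$. Since $p^2\leq m/B$, we have $pB\leq h\leq g$
and $h\geq\sqrt m$, and hence $p\leq h^\eps$.

We maintain splitters $s_1\leq\dots\leq s_r$ in internal memory and
buckets $X_0,\dots,X_r$ on disk, each in its own area of $3g$
words. The elements of $X_i$ lie in $[s_i,s_{i+1}]$, where
$s_0=-\infty$ and $s_{r+1}=\infty$. Initially $r=0$ and $X_0$ is
empty. The input is read in batches of $h$ elements. We rank a batch
among the splitters by Lemma~\ref{lem:split}, padding the last batch
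for this purpose. We then group it by counting sort and append the
elements of rank $i$ to $X_i$. After each batch, every bucket with at
least $2g$ elements is cut into two halves at its median, with ties
divided as needed, and the median becomes a new splitter.

A bucket that is cut has fewer than $2g+h\leq 3g$ elements, so each
half has between $g$ and $2g-1$. From the first cut on, all buckets
therefore have sizes in this range between batches, and there are at
most $n/g\leq p$ of them. In particular Lemma~\ref{lem:split} always
applies. At least one cut occurs, since $2g-1\leq 3n/p<n$.

A batch costs $O(h/B+p)=O(h/B)$ I/Os and $O(h)$ time. Each of the
fewer than $p$ cuts costs $O(g/B)$ I/Os and $O(g)$ time. The whole
distribution thus takes $O(n/B)$ I/Os and $O(n)$ time, and it produces
buckets with at least $B$ and at most $3n/p\leq n/\sqrt p$ elements.

\paragraph{Recursion.}
To sort more than $m$ elements, we distribute them and sort the
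buckets recursively from left to right. A bucket with at most $m$
elements is sorted internally and appended to the output. There are
$O(1+\log_p\frac{N}{m})=O(sort_E(N))$ levels of recursion. Every
subproblem has at least $B$ elements, which pays for partial blocks
and for keeping the recursion stack on disk. So each level costs
$O(N/B)$ I/Os and $O(N)$ time. Every element takes part in one
internal sort, and these sorts add $O(N/B)$ I/Os and
$O(N\cdot sort_I(M))$ time.

\begin{theorem}[Arge and Thorup~\cite{AT}]
  Sorting $N$ one-word elements can be done with
  $O(\frac{N}{B}sort_E(N))$ I/Os and, simultaneously, in
  $O(N\cdot(sort_I(M)+sort_E(N)))$ time.
\end{theorem}

\noindent
\emph{Remarks.} The algorithm is deterministic if the internal sort
is. It obeys the indivisibility assumption of~\cite{AT}, since
Section~\ref{sec:split} computes ranks from copies and the elements
themselves are only moved whole.

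The bound $sort_I(n)=O(\log\log n)$ need not be quoted either. Run in
internal memory with $B=1$ and $m=n$, the distribution step divides
$n$ words into ordered buckets of size $O(n^{1-\eps/2})$ in linear
time and space. Repeating this inside the buckets, as in~\cite{HT},
reaches constant size after $O(\log\log n)$ levels. Hence the explicit
time bound $O(N\cdot(\log\log M+sort_E(N)))$ also rests only on fusion
trees and median finding.

\end{document}
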